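\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\cL{{\mathcal L}}
\newcommand\bm{{\mathbf m}}
\newcommand\bn{{\mathbf n}}
\let\epsilon\varepsilon

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Toeplitz Quantization and Asymptotic Expansions:\\
A Proof by Orbital Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engli\v s and Upmeier expanded the star restriction of a real symmetric domain
$G_\R/K_\R$ in a series of invariant differential operators attached to an
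invariant retraction. We derive their theorem from one substitution in a Haar
integral over $G_\R$. The proof also gives a closed formula for the operators
and estimates for the remainder.

\medskip\noindent
\emph{Key words:} bounded symmetric domain; Toeplitz operator; star
restriction; orbital integral.

\noindent
\emph{Mathematics Subject Classification:} 32M15; 47B35; 53D55.
\end{abstract}

\section{Introduction}

On a hermitian symmetric domain the product of two Toeplitz operators is
asymptotically a Toeplitz operator, whose symbol is a series of invariant
bidifferential operators \cite{E}. For a real symmetric domain
$B_\R=G_\R/K_\R$ with complexification $B_\C$, the place of this product is
taken by the \emph{star restriction} $\rho_\nu$, which sends functions on
$B_\C$ to functions on $B_\R$. Starting from a $G_\R$-invariant retraction
$\pi:B_\C\to B_\R$, Engli\v s and Upmeier \cite{EU} defined differential
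operators $\rho^\bm$ and constants $[\nu]_\bm$. Their main theorem states that
the $\rho^\bm$ are invariant and that
\begin{equation}\label{main}
 \rho_\nu H\sim\sum_\bm\frac1{[\nu]_\bm}\,\rho^\bm H,
 \qquad H\in\cO(B_\C),\quad\nu\to+\infty.
\end{equation}
We give a simpler proof of this theorem, with the same operators and constants.

To see the idea, take the interval $B_\R=(-1,1)$ in the unit disc. For real
$w$, the transvection $\gamma_w^{-1}(z)=(z-w)/(1-wz)$ moves the pair $(z,w)$
to a pair with second entry $0$. If we allow the complex value $w=\bar z$, the
pair $(z,\bar z)$ goes to $(\sigma(z),0)$, where
$\sigma(z)=(z-\bar z)/(1-|z|^2)$. Integrals of holomorphic functions over the
$G_\R$-orbit of a pair are unchanged by this move, by the identity theorem.

The map $\sigma$ exists near $0$ for every domain. We apply the same move twice.
With a compactly supported test function it gives
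\begin{equation}\label{closedintro}
 (\rho^\bm H)(g0)=E^\bm(\partial)(H\circ g\circ\sigma\circ\Lambda)(0),
 \qquad g\in G_\R,
\end{equation}
where $\Lambda$ parametrizes $\pi^{-1}(0)$ and the $E^\bm$ are the basic
$K_\R$-invariant polynomials. With a holomorphic test function it shows that,
up to an exponentially small error, $(\rho_\nu H)(g0)$ is an \emph{average of
the same function} $H\circ g\circ\sigma$ over a ball in $\pi^{-1}(0)$. Thus
\eqref{main} is Taylor's formula for this average, the $1/[\nu]_\bm$ are its
moments, and invariance can be read off from \eqref{closedintro}. We need no
harmonic analysis, no Jordan-theoretic computation of Jacobians, and no
integration by parts against functions of non-compact support.

The fibre measure, the weak form \eqref{weak} of the defining equation, and the
objects occurring in \eqref{main} are taken from \cite{EU}, but no result of
that paper enters the proof. The companion paper \cite{EU2} treats existence and
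uniqueness of an expansion by harmonic analysis. The theory is developed
further in \cite{EU3,EU4}; we have not compared \eqref{closedintro} with the
formulas given there. Fibre integrals of a similar kind appear in the work of
Arazy and Upmeier on link transforms \cite{AU}. The device of shifting an
orbital integral by a complex group element is not new. It is the ``holomorphic
change of variable'' which relates the isometry and inversion formulas for the
heat kernel transform in Hall \cite{Ha}, Stenzel \cite{St} and Hall--Mitchell
\cite{HM}, and it is close to Faraut's Gutzmer formula \cite{Fa}. Our
contribution is to apply it to the star restriction.

Section~\ref{prelim} fixes the notation and the meaning of \eqref{main}.
The proof occupies Section~\ref{proof}. Sections~\ref{complex}
and~\ref{examples}, which are not needed for it, evaluate \eqref{closedintro}
in special cases.

\section{Preliminaries}\label{prelim}

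Let $B_\R\subset Z_\R$ be an irreducible real bounded symmetric domain and
$B_\C\subset Z_\C$ its complexification, which may be of product type. We use
orthonormal coordinates in which $Z_\R=\R^d$ and $Z_\C=\C^d$, so that the
involution is $z\mapsto\bar z$. The group $G_\R$ consists of the elements of the
automorphism group $G_\C$ of $B_\C$ that commute with the involution, and
$K_\R\subset O(d)$ is its stabilizer at $0$. Let $h$ be the Jordan triple
determinant of $B_\C$, let $p$ be the genus, and put $\delta(z):=h(z,z)$. We also
allow the flat case, where $B_\R=\R^d$, $h(z,w)=e^{-(z|w)}$, $p=0$, and the
groups consist of rigid motions and contain the translations. The letters $C,c$
denote positive constants independent of~$\nu$.

We use the following standard facts \cite{FK,Lo}. The function $h$ is
sesqui-holomorphic, with $h(z,0)=1$ and
$h(w,z)=\overline{h(z,w)}=h(\bar z,\bar w)$. It has no zeros when $z\in B_\C$
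and $w$ is in the closure of $B_\C$. Moreover
$0<\delta(e^{i\theta}z)=\delta(z)\le e^{-|z|^2}$, and
\begin{equation}\label{rule}
 h(gz,gw)=\frac{\delta(a)\,h(z,w)}{h(z,a)\,h(a,w)},
 \qquad g\in G_\C,\quad a=g^{-1}0.
\end{equation}
The measures $d\mu=\delta^{-p/2}dx$ on $B_\R$ and $d\mu_\C=\delta^{-p}dz$ on
$B_\C$ are invariant, and $\delta^{p+1}$ is integrable for both. The group
$G_\R$ is unimodular; we normalize its Haar measure by
$\int f(g0)\,dg=\int f\,d\mu$. The transvections $\gamma_x\in G_\R$,
$x\in B_\R$, depend real-analytically on $x$ and satisfy $\gamma_x0=x$,
$\gamma_x^{-1}=\gamma_{-x}$ and $k\gamma_xk^{-1}=\gamma_{kx}$ for $k\in K_\R$.

We also use Laplace's method \cite[Theorem~7.7.5]{Ho}. Let $f$ and $\psi$ be
smooth on a domain in $\R^n$ containing $0$, with $\psi(0)=0$,
$\psi(x)\ge c|x|^2$, and $fe^{-\nu\psi}$ integrable for some $\nu$. Then
$\int fe^{-\nu\psi}dx\sim\nu^{-n/2}\sum_{j\ge0}\nu^{-j}(A_jf)(0)$, where the
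$A_j$ are differential operators and $A_0$ is a positive constant.

Put
\[
 I_\nu(z):=h(z,\bar z)^{-\nu/2},\qquad b(z):=\frac{\delta(z)}{|h(z,\bar z)|},
 \qquad\text{so that}\quad b^\nu=\delta^\nu|I_\nu|^2.
\]

\begin{lemma}\label{est}
{\rm(a)} For $z$ in a compact subset of $B_\C$ and all $g\in G_\R$ we have
$c\,\delta(g0)^2\le\delta(gz)\le C\delta(g0)^{1/2}$. For $g$ in a compact subset
of $G_\R$ and all $z$ we have $\delta(gz)\ge c\,\delta(z)^2$.

{\rm(b)} The function $b$ is $G_\R$-invariant, and
$b(z)\le e^{-c|z-\bar z|^2}$.
\end{lemma}

\begin{proof}
(a) By \eqref{rule}, $\delta(gz)=\delta(a)\delta(z)|h(z,a)|^{-2}$ and
$\delta(a)=\delta(g0)$. For $z$ in a compact set, $|h(z,a)|^{\pm1}$ is bounded
(at most $e^{C|a|}$ in the flat case), hence at most $C\delta(a)^{-1/4}$. The
same holds with $z$ and $a$ interchanged.

(b) Invariance follows from \eqref{rule}, since $h(a,\bar z)=h(z,a)$ for real
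$a$. Choose $g\in G_\C$ with $gz=0$. Then \eqref{rule} gives
$b(z)^2=\delta(g\bar z)\le e^{-|g\bar z|^2}$, and the Schwarz lemma for $g^{-1}$
gives $|z-\bar z|\le C|g\bar z|$. In the flat case $|z-\bar z|=|g\bar z|$.
\end{proof}

Let $a_\nu\delta^{\nu/2}d\mu$ and $c_\nu\delta^\nu d\mu_\C$ be probability
measures. By Laplace's method, $a_\nu$ and $\kappa_\nu:=c_\nu/a_\nu$ are
asymptotic to $\nu^{d/2}$ times power series in $1/\nu$. The weighted Bergman
space $H^2_\nu\subset L^2(c_\nu\delta^\nu d\mu_\C)$ has the kernel $h^{-\nu}$.
It carries the Toeplitz operators $\cT_\C(F)$, and the real Toeplitz calculus is
\[
 (\cT_\R u)(z)=a_\nu\int_{B_\R}u(x)\,\delta(x)^{\nu/2}h(z,x)^{-\nu}\,d\mu(x).
\]
The star restriction is defined by $\cT_\R(\rho_\nu F)=\cT_\C(F)I_\nu$. For a
holomorphic symbol $H$ this reads $\cT_\R(\rho_\nu H)=HI_\nu$. Both sides are
determined by their values on $B_\R$. Dividing by $I_\nu$ and using
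\eqref{rule}, we obtain the equivalent equation
\begin{equation}\label{def}
 \cL_\nu(\rho_\nu H)=H|_{B_\R},\qquad\text{where}\quad
 (\cL_\nu u)(g0):=a_\nu\int_{B_\R}u(gx)\,\delta(x)^{\nu/2}\,d\mu(x).
\end{equation}

In general no function solves this equation. On the interval, for instance,
$\cT_\R u$ always continues holomorphically past $z=i$, which rules out
$H(z)=\sqrt{1+z^2}$ for every $\nu$. So $\rho_\nu H$ has to be interpreted. Two
interpretations occur in \cite{EU}, and we prove \eqref{main} for both.

\emph{The formal sense.} Laplace's method gives
$\cL_\nu\sim\sum_j\nu^{-j}L_j$, with invariant differential operators $L_j$ and
$L_0=1$. For every $H\in\cO(B_\C)$, equation \eqref{def} therefore has exactly
one solution $\rho_\nu H\in\mathcal C^\infty(B_\R)[[1/\nu]]$.

\emph{The weak sense.} Suppose that $H$ has \emph{moderate growth}, that is,
$|H|\le C\delta^{-M}$ for some $M\ge0$. Polynomials and elements of weighted
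Bergman spaces have this property. Put $t:=4M+2p+2$, and call
$\phi\in\cO(B_\C)$ a \emph{test function} if $|\phi|\le C\delta^tb^{-s}$ for
some $s$. Examples are $q/I_\lambda$, with $q$ any polynomial and
$\lambda\ge2t+2$. Pairing the equation $\cT_\R(\rho_\nu H)=HI_\nu$ with
$\overline{\phi(\bar z)}I_\nu(z)$ in $H^2_\nu$ expresses
$\int\phi\,\rho_\nu H\,d\mu$ as
\begin{equation}\label{weak}
 \langle\rho_\nu H,\phi\rangle
 :=\kappa_\nu\int_{B_\C}H(z)\,\phi(\bar z)\,b(z)^\nu\,d\mu_\C(z).
\end{equation}
We take this integral, which converges for large $\nu$, as the definition of the
pairing. It is the quantity expanded in the proof in \cite{EU}.

Finally, $(E^\bm)$ denotes a homogeneous basis of the $K_\R$-invariant
polynomials on $Z_\R$, and $d_\bm:=\deg E^\bm$. In \cite{EU} it is the
Peter--Weyl basis, indexed by partitions. Any homogeneous basis will do here.

\section{Orbital integrals and Moyal restrictions}\label{proof}

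As in \cite{EU}, let $\pi:B_\C\to B_\R$ be a smooth $G_\R$-equivariant
retraction with $\pi^{-1}(0)=Y\cap B_\C$, where $Y=\Lambda Z_\R$ for a
real-linear injection $\Lambda:Z_\R\to Z_\C$ commuting with $K_\R$. Since
$Y\cap Z_\R=0$, Lemma~\ref{est}(b) gives
\begin{equation}\label{gauss}
 b(y)\le e^{-c|y|^2},\qquad y\in Y\cap B_\C.
\end{equation}

The map $\Phi(x,y)=\gamma_xy$ is a diffeomorphism of $B_\R\times(Y\cap B_\C)$
onto $B_\C$, with inverse $z\mapsto(\pi z,\gamma_{\pi z}^{-1}z)$. In these
coordinates $g\in G_\R$ acts by $(x,y)\mapsto(gx,ky)$, where
$k=\gamma_{gx}^{-1}g\gamma_x\in K_\R$. So it preserves $d\mu(x)\,dy$ as well as
$\mu_\C$. The density of $\mu_\C$ with respect to $d\mu\,dy$ is therefore
invariant: it equals its value $J(y)=|\det\Phi'(0,y)|\,\delta(y)^{-p}$ at $x=0$,
and $J$ is $K_\R$-invariant. Hence
\begin{equation}\label{polar}
 \kappa_\nu\int_{B_\C}F\,b^\nu\,d\mu_\C
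 =\int_{Y\cap B_\C}\int_{G_\R}F(gy)\,dg\,d\omega_\nu(y),
 \qquad d\omega_\nu:=\kappa_\nu J\,b^\nu\,dy.
\end{equation}

Define $K_\R$-invariant distributions $D^\bm$, and constants
$P^\bm_{\alpha\beta}$, by
\[
 D^\bm F:=E^\bm(\partial)(F\circ\Lambda)(0)
 =\sum_{\alpha,\beta}P^\bm_{\alpha\beta}\,\partial^\alpha\bar\partial^\beta F(0).
\]
The chain rule gives real functions $\gamma^\beta_\iota$ on $B_\R$ with
$\partial^\beta(f\circ\gamma_x)(0)
=\sum_\iota\gamma^\beta_\iota(x)\,\partial^\iota f(x)$.

\begin{definition}[\cite{EU}]\label{moyal}
The constants $[\nu]_\bm$ are determined by the expansion
\begin{equation}\label{const}
 \int_{Y\cap B_\C}F\,d\omega_\nu\sim\sum_\bm\frac1{[\nu]_\bm}\,D^\bm F,
\end{equation}
and the Moyal components $\rho^\bm:\cO(B_\C)\to\mathcal C^\infty(B_\R)$ are
\[
 (\rho^\bm H)(x):=\delta(x)^{p/2}\sum_{\alpha,\beta,\iota}P^\bm_{\alpha\beta}\,
 (-\partial_x)^\iota\Big[\delta(x)^{-p/2}\,\gamma^\beta_\iota(x)\,
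 \partial^\alpha(H\circ\gamma_x)(0)\Big].
\]
\end{definition}

In \cite{EU} the factor $\kappa_\nu$ is absorbed into the Lebesgue measures. The
symbol $1/[\nu]_\bm$ stands for a coefficient, which may vanish. Its existence
is shown in Lemma~\ref{taylor} below.

The map $\tau(z,w):=\gamma_w^{-1}(z)$ is real-analytic on $B_\R\times B_\R$. Fix
a small ball $U\subset B_\C$ about $0$ such that $\tau$ extends holomorphically,
with values in $B_\C$, to a neighbourhood of the closure of $U\times U$. Put
\[
 \sigma(z):=\tau(z,\bar z),\qquad Y_0:=Y\cap U.
\]
By the identity theorem $\tau(kz,kw)=k\tau(z,w)$, so $\sigma$ commutes with
$K_\R$. For \emph{real} $z,w\in U$, the substitution $g\mapsto g\gamma_w^{-1}$
gives
\begin{equation}\label{shift}
 \int_{G_\R}H(gz)\,\phi(gw)\,dg=\int_{G_\R}H(g\tau(z,w))\,\phi(g0)\,dg
\end{equation}
whenever the integrals converge. The next two propositions both come from this
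identity.

\begin{proposition}\label{closed}
For $H\in\cO(B_\C)$ and $g\in G_\R$,
\[
 (\rho^\bm H)(g0)=D^\bm(H\circ g\circ\sigma).
\]
In particular, $\rho^\bm(H\circ g)=(\rho^\bm H)\circ g$.
\end{proposition}

\begin{proof}
Let $\phi\in\mathcal C^\infty_c(B_\R)$. By the definition of $\rho^\bm$ as a
transpose,
\[
 \int_{B_\R}\phi\,\rho^\bm H\,d\mu=\int_{B_\R}\sum_{\alpha,\beta}
 P^\bm_{\alpha\beta}\,\partial^\alpha(H\circ\gamma_x)(0)\,
 \partial^\beta(\phi\circ\gamma_x)(0)\,d\mu(x).
\]
The bilinear form
$\sum P^\bm_{\alpha\beta}\partial^\alpha f_1(0)\partial^\beta f_2(0)$ is
$K_\R$-invariant, because on polynomials it equals $D^\bm(f_1(z)f_2(\bar z))$.
We may thus replace $\gamma_x$ by $g=\gamma_xk$ and integrate over $G_\R$. The
result is $\sum P^\bm_{\alpha\beta}\partial_z^\alpha\partial_w^\beta$ applied at
$z=w=0$ to the left side of \eqref{shift}. Apply this operator to the right side
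instead. As $H(g\tau(z,w))$ is holomorphic in $(z,w)$, we get
\[
 \int_{B_\R}\phi\,\rho^\bm H\,d\mu
 =\int_{G_\R}D^\bm(H\circ g\circ\sigma)\,\phi(g0)\,dg.
\]
Now $D^\bm(H\circ g\circ\sigma)$ depends only on $g0$, and $\phi$ is arbitrary.
\end{proof}

For $H\in\cO(B_\C)$ define
\begin{equation}\label{R}
 (R_\nu H)(g0):=\int_{Y_0}H(g\sigma(y))\,d\omega_\nu(y).
\end{equation}
This too depends only on $g0$, and $R_\nu$ commutes with $G_\R$.

\begin{proposition}\label{average}
Let $H,\phi\in\cO(B_\C)$ satisfy $|H|\le\delta^{-M}$ and
$|\phi|\le\delta^tb^{-\nu/2}$, where $t=4M+2p+2$. Then, with constants
independent of $H$ and $\phi$,
\[
 \Big|\langle\rho_\nu H,\phi\rangle-\int_{B_\R}\phi\,R_\nu H\,d\mu\Big|
 \le Ce^{-c\nu}.
\]
\end{proposition}

\begin{proof}
Fix $\nu$. By Lemma~\ref{est}, both integrands in \eqref{shift} are
$O(\delta(g0)^{t/2-2M})=O(\delta(g0)^{p+1})$, uniformly for $(z,w)\in U\times U$.
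Both sides are therefore holomorphic on $U\times U$. They agree at real points,
hence everywhere. Put $(z,w)=(y,\bar y)$ and integrate over $Y_0$ against
$\omega_\nu$. Since $g\bar y=\overline{gy}$, formula \eqref{polar} gives
\[
 \kappa_\nu\int_{G_\R Y_0}H(z)\,\phi(\bar z)\,b(z)^\nu\,d\mu_\C(z)
 =\int_{B_\R}\phi\,R_\nu H\,d\mu.
\]
Outside the tube $G_\R Y_0$ we have $b\le e^{-c}$, by \eqref{gauss} and
invariance. The rest of the integral \eqref{weak} is thus at most
$\kappa_\nu e^{-c\nu/2}\int\delta^{t-M}d\mu_\C$.
\end{proof}

It remains to expand the average \eqref{R}. The pairing $E(\partial)Q(0)$ is
non-degenerate on the invariant polynomials of each degree, as
$E(\partial)\bar E(0)>0$ for $E\ne0$. So there is a homogeneous basis $(Q^\bm)$
of the $K_\R$-invariant polynomials on $Y$ that is dual to $(D^\bm)$.

\begin{lemma}\label{taylor}
Put $1/[\nu]_\bm:=\int_{Y_0}Q^\bm\,d\omega_\nu$. This is $O(\nu^{-d_\bm/2})$ and
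has an asymptotic expansion in powers of $1/\nu$. For $N\ge1$ and $F$ smooth on
the closure of $Y_0$,
\[
 \Big|\int_{Y_0}F\,d\omega_\nu-\sum_{d_\bm<N}\frac{D^\bm F}{[\nu]_\bm}\Big|
 \le C_N\,\nu^{-N/2}\,\|F\|_{\mathcal C^N}.
\]
The expansion \eqref{const} holds for every smooth $F$ that is integrable for
some $\omega_\nu$, and it determines $1/[\nu]_\bm$ up to $O(\nu^{-\infty})$.
\end{lemma}

\begin{proof}
By \eqref{gauss}, $\int_{Y_0}|y|^Nd\omega_\nu=O(\nu^{-N/2})$. This and Laplace's
method give the first assertion. It also allows us to replace $F$ by its Taylor
polynomial of degree $<N$, with the stated error. Averaging that polynomial over
$K_\R$ changes neither its integral nor the numbers $D^\bm F$, $d_\bm<N$, and
turns it into $\sum_{d_\bm<N}(D^\bm F)Q^\bm$. This proves the estimate. The
complement of $Y_0$ contributes $O(e^{-c\nu})$ to \eqref{const}, by
\eqref{gauss}. For uniqueness, take $F=Q^\bm$ near $0$.
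\end{proof}

We can now prove the theorem of Engli\v s and Upmeier.

\begin{theorem}\label{thm}
The $\rho^\bm$ are $G_\R$-invariant holomorphic differential operators,
independent of $\nu$. With the constants determined by \eqref{const},
\[
 \rho_\nu H\sim\sum_\bm\frac1{[\nu]_\bm}\,\rho^\bm H .
\]
This holds in the formal sense for every $H\in\cO(B_\C)$. If $H$ has moderate
growth, it also holds in the weak sense: for every test function $\phi$ and
every $N\ge1$,
\begin{equation}\label{weakexp}
 \langle\rho_\nu H,\phi\rangle=\sum_{d_\bm<N}\frac1{[\nu]_\bm}
 \int_{B_\R}\phi\,\rho^\bm H\,d\mu+O(\nu^{-N/2}).
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{closed}. Let
$|H|\le C\delta^{-M}$. By Lemma~\ref{est}(a) and the Cauchy estimates,
$F=H\circ g\circ\sigma$ satisfies
$\|F\|_{\mathcal C^N}\le C_N\delta(g0)^{-2M}$. Proposition~\ref{closed} and
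Lemma~\ref{taylor} then give $\rho^\bm H=O(\delta^{-2M})$ and
\begin{equation}\label{rem}
 \Big|R_\nu H-\sum_{d_\bm<N}\frac{\rho^\bm H}{[\nu]_\bm}\Big|
 \le C_N\,\nu^{-N/2}\,\delta^{-2M}\qquad\text{on }B_\R.
\end{equation}
For large $\nu$, a given test function satisfies the hypothesis of
Proposition~\ref{average} up to a constant factor. Integrating \eqref{rem}
against it, we obtain \eqref{weakexp}.

Next take $\phi=1/I_\nu$, which is allowed in Proposition~\ref{average} once
$\nu\ge2t$. Then $\phi(\bar z)b(z)^\nu=I_\nu(z)\delta(z)^\nu$, so
$\langle\rho_\nu H,\phi\rangle=H(0)/a_\nu$ by the mean value property of
$HI_\nu$. On $B_\R$ we have $\phi=\delta^{\nu/2}$. Hence
\begin{equation}\label{solve}
 \cL_\nu(R_\nu H)(0)=H(0)+O(e^{-c\nu}).
\end{equation}
The operator $\cL_\nu$ is positive and $\cL_\nu(\delta^{-2M})(0)$ stays bounded,
so we may insert \eqref{rem} in \eqref{solve}. This gives the identity of formal
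power series
\[
 \Big(\sum_j\nu^{-j}L_j\Big)\Big(\sum_\bm\frac{\rho^\bm H}{[\nu]_\bm}\Big)(0)
 =H(0).
\]
Each of its coefficients involves only finitely many derivatives of $H$ at $0$.
It holds for polynomials, and therefore for every $H\in\cO(B_\C)$. Replacing $H$
by $H\circ g$ yields it at the point $g0$. So the series is the formal solution
of \eqref{def}.
\end{proof}

\begin{remark}
For $H$ of moderate growth, the proof provides an actual function representing
the series. Indeed, $R_\nu H$ has the pointwise expansion \eqref{rem}. By
\eqref{solve} for $H\circ g$ and Lemma~\ref{est}(a), it solves \eqref{def} up to
an exponentially small error, locally uniformly on $B_\R$. The choice $H=1$
shows that $1/[\nu]_0=1+O(e^{-c\nu})$.
\end{remark}

\section{Closed formula: the complex case}\label{complex}

Let $B_\C=B\times\overline B$ for a hermitian domain $B$, with involution
$(z,\bar w)\mapsto(w,\bar z)$. Take $\pi(z,\bar w)=(w,\bar w)$ and
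$\Lambda\xi=(\xi,0)$. It is shown in \cite[Section~4]{EU} that the $\rho^\bm$
are then the bidifferential operators $A_\bm$ of the Toeplitz star product
\cite{E}.

In terms of the Bergman operator $B(x,x)$ and the quasi-inverse $z^x$, we have
$\gamma_x^{-1}(z)=-x+B(x,x)^{1/2}z^x$ on $B$ \cite{Lo}. The involution sends
$(\xi,0)$ to $(0,\bar\xi)$. To compute $\sigma(\xi,0)$ we therefore treat $x$ and
$\bar x$ as independent and set $x=0$, $\bar x=\bar\xi$. This gives
$\sigma(\xi,0)=(\xi^\xi,-\bar\xi)$, and Proposition~\ref{closed} becomes
\[
 A_\bm(f_1,\bar f_2)(x)=E^\bm(\partial_\xi,\bar\partial_\xi)
 \Big[f_1(\gamma_x(\xi^\xi))\,\overline{f_2(\gamma_x(-\xi))}\Big]_{\xi=0},
 \qquad f_1,f_2\in\cO(B).
\]

\section{Examples}\label{examples}

\begin{example}
Let $B_\R=\R$, $E^{(m)}(x)=x^{2m}/(2m)!$ and $\Lambda\xi=\epsilon\xi$, with
$|\epsilon|=1$ and $\epsilon\notin\R$. Then $\sigma(z)=z-\bar z$, so
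$\rho^{(m)}H=(\epsilon-\bar\epsilon)^{2m}H^{(2m)}/(2m)!$. The function
$R_\nu H(x)$ is the truncated average of $H(x+is)$ against the Gaussian
$e^{-\nu s^2/2}ds$. Its expansion is $e^{-\partial^2/2\nu}H$, whatever the value
of $\epsilon$.
\end{example}

\begin{example}
For $B_\R=(-1,1)$, with the same $E^{(m)}$ and $\Lambda$, we have
$\sigma(\Lambda\xi)=(\epsilon-\bar\epsilon)\xi/(1-\xi^2)$. The binomial series
gives, for $m\ge1$,
\[
 (\rho^{(m)}H)(0)=\sum_{j=1}^m\binom{m+j-1}{2j-1}
 \frac{(\epsilon-\bar\epsilon)^{2j}}{(2j)!}\,H^{(2j)}(0).
\]
After multiplication by $(2m)!$, the cases $m=2,3$ are the expressions found by
computer in \cite[Section~5]{EU}, with coefficients $24,1$ and $1080,120,1$.
\end{example}

\begin{example}
Let $B_\R$ be the unit disc, $E^{(m)}(\partial)=\partial^m\bar\partial^m/m!$ and
$\Lambda\xi=(\xi,\overline{a\xi})$, with $a\ne1$. Then
\[
 \sigma(\Lambda\xi)=\Big(\frac{(1-a)\xi}{1-|\xi|^2},\
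 -\frac{(1-\bar a)\bar\xi}{1-|a\xi|^2}\Big),
\]
and for $m\ge1$
\[
 \rho^{(m)}(f_1\otimes\bar f_2)(0)=m!\sum_{j=1}^m
 \frac{(-1)^j|1-a|^{2j}}{j!^2}\,f_1^{(j)}(0)\,\overline{f_2^{(j)}(0)}
 \sum_{l=0}^{m-j}\binom{j+l-1}{j-1}\binom{m-l-1}{j-1}|a|^{2l}.
\]
For $m\le3$ this again agrees with the values in \cite[Section~5]{EU}.
\end{example}

\end{document}
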